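\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\title{A short proof of the crepant resolution conjecture for
$\operatorname{Sym}^n\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\M}{\overline{M}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rem1}[thm]{Remark}
\newenvironment{remark}{\begin{rem1}\em}{\end{rem1}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bryan and Graber identifying
the genus zero equivariant Gromov-Witten theories of $\Sym^n\C^2$ and
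$\Hilb^n\C^2$. The orbifold side is computed in the basis of
irreducible characters from Mumford's formula and the
Murnaghan-Nakayama rule, without quoting the value of any Hodge integral.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The crepant resolution conjecture, which goes back to Ruan
\cite{Ruan}, predicts that an orbifold and a crepant resolution of its
coarse space carry the same Gromov-Witten theory. Bryan and Graber
\cite{BG} gave it a precise form in genus zero and proved it for the
symmetric product of the plane and the Hilbert scheme. Pandharipande
and Tseng \cite{PT} extended their theorem to all genera, and the case
of the plane is an input to the work of Cheong \cite{Cheong} and
Nesterov \cite{Nesterov} on other surfaces.

By the WDVV equations, the theorem comes down to comparing the two
operators of quantum multiplication by the divisor. Okounkov and
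Pandharipande \cite{OP} had found this operator for the Hilbert
scheme, so the problem is to compute it for the orbifold. Bryan and
Graber work in the basis of conjugacy classes. Through a sequence of
vanishing results and a study of disconnected covers, they reduce the
operator to integrals of $\lambda_g\lambda_{g-1}$ over spaces of
covers with two points of total ramification. For these they appeal to
\cite[Theorem~6.5]{BP}, which rests in turn on Looijenga's work on the
tautological ring \cite{Looijenga} and on the hyperelliptic
calculation of \cite{FP}. Bertram, Cavalieri, and Todorov \cite{BCT}
obtained the same integrals by combining several localizations on
spaces of admissible covers with formulas for Hurwitz numbers.

In this paper we use the basis of irreducible characters, where
neither the reduction nor the integrals are needed. A dimension count
shows that only the Chern character of the Hodge bundle matters.
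Between two characters, Mumford's formula for it becomes a binomial
expansion. The answer involves negative powers of the cycle lengths,
and a sign-reversing involution (Lemma~\ref{lem: exchange}) turns them
into the positive powers found on the Hilbert scheme. As in \cite{BG},
the formula of \cite{OP} is our input on the Hilbert scheme, and we do
not reprove it. No result of \cite{BG} is assumed.

Several ingredients come from earlier work. The localization setup,
the use of degree counts, and the final reconstruction follow
\cite{BG,OP}. Computing modulo $(t_1+t_2)^2$ in the Schur basis is an
idea used for the Hilbert scheme in \cite{OP}. The Riemann-Roch
approach to Hodge integrals on spaces of covers is due to Tseng
\cite{Tseng} and Zhou \cite{Zhou1}. The closest precedent for
Section~\ref{sec: sym} is Zhou's treatment of $[\C^2/\Z_n]$
\cite{Zhou2}, which also passes to a single Chern character and to a
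sum over splittings of the markings. Our involution exchanges the two
ways of removing border strips that appear in the work of van Ittersum
and Ruzza on the quantum KdV hierarchy \cite{IR}. What we add is the
observation that this involution carries Mumford's formula to the
operator of \cite{OP}.

\subsection{Notation}
Let $\X=[\C^{2n}/S_n]$ and $Y=\Hilb^n\C^2$. They coincide for $n=1$,
so we take $n\geq 2$. The torus $T=(\C^\times)^2$ acts on $\C^2$ with
weights $t_1,t_2$, and we put
\[
s=t_1+t_2 .
\]
For a partition $\mu$ of $n$, let $\ell(\mu)$ be its length and
$\fz(\mu)$ the order of the centralizer of a permutation of type
$\mu$. The components $I_\mu$ of the inertia stack form a basis of
$H^*_{T,\mathit{orb}}(\X)$, and the Nakajima classes $N_\mu$,
normalized as in \cite{OP}, form a basis of $H^*_T(Y)$. Both classes
have degree $2n-2\ell(\mu)$, both are the unit when $\mu=(1^n)$, and
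both bases are orthogonal, with
\[
(I_\mu,I_\mu)=(-1)^{n-\ell(\mu)}(N_\mu,N_\mu)
=\frac{1}{\fz(\mu)(t_1t_2)^{\ell(\mu)}} .
\]
The divisor classes are $D=I_{(2,1^{n-2})}$ and
$D_Y=-N_{(2,1^{n-2})}$, and the degree of a curve in $Y$ is its
pairing with $D_Y$. For $r\geq 3$ we collect the genus zero
equivariant invariants into the series
\begin{align*}
\cor{\gamma_1,\dotsc,\gamma_r}^{\X}&=\sum_{d\geq 0}
\langle\gamma_1,\dotsc,\gamma_r,D^{\otimes d}\rangle^{\X}\,\frac{u^d}{d!},\\
\cor{\gamma_1,\dotsc,\gamma_r}^{Y}&=\sum_{d\geq 0}
\langle\gamma_1,\dotsc,\gamma_r\rangle^Y_d\;q^d ,
\end{align*}
where $D^{\otimes d}$ stands for $d$ insertions of $D$. These are the
Taylor coefficients, in the cohomological variables, of the extended
potential of $\X$ and of the potential of $Y$.

\subsection{The Theorem}
Define a linear map $L$ by
\[
L(I_\mu)=i^{\ell(\mu)-n}N_\mu .
\]
It preserves the grading, the unit, and the pairing, and $L(D)=iD_Y$.

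\begin{thm}[Bryan-Graber]\label{thm: main}
For all $r\geq 3$ and all
$\gamma_1,\dotsc,\gamma_r\in H^*_{T,\mathit{orb}}(\X)$, the series
$\cor{L\gamma_1,\dotsc,L\gamma_r}^Y$ is the expansion of a rational
function of $q$ with no pole at $q=-1$, and
\[
\cor{L\gamma_1,\dotsc,L\gamma_r}^Y=\cor{\gamma_1,\dotsc,\gamma_r}^{\X}
\qquad\text{when } q=-e^{iu}.
\]
\end{thm}

\begin{remark}
The theorem says that the genus zero potential of $Y$ equals the
extended genus zero potential of $\X$. As in \cite{BG}, the unstable
terms are removed by taking third derivatives. Putting $u=0$ gives the
crepant resolution conjecture, with root of unity $-1$.
\end{remark}

\begin{remark}
The factor printed in \cite{BG} is $i^{\ell(\mu)}$. It has to be
divided by $i^n$ for $L$ to preserve the unit. Our normalization is
the corrected one given in \cite{PT}.
\end{remark}

\section{Characters and an exchange identity}

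In this section we recall some classical character theory and prove
the one combinatorial identity that we need.

\subsection{The center of the group algebra}
Let $Z$ be the center of $\C[S_n]$, with product written
$\gamma\cdot\delta$. We identify $I_\mu$ with the sum of the
permutations of type $\mu$. When $t_1t_2=1$, the pairing
$(\gamma,\delta)$ is $1/n!$ times the coefficient of the identity in
$\gamma\cdot\delta$, and this is the pairing we use on $Z$.

We also identify $Z$ with the symmetric functions of degree $n$ by
$I_\mu=p_\mu/\fz(\mu)$. For $m>0$ let $\alpha_{-m}=p_m$ and
$\alpha_m=m\,\partial/\partial p_m$, and define operators on $Z$ by
\[
J=\frac12\sum_{l,m>0}\alpha_{-l-m}\alpha_l\alpha_m,\qquad
C=\frac12\sum_{l,m>0}\alpha_{-l}\alpha_{-m}\alpha_{l+m},\qquad
A_k=\sum_{m>0}m^{2k}\alpha_{-m}\alpha_m ,
\]
where $k\in\Z$. The operator $J$ lowers $\ell(\mu)$ by one, $C$ raises
it by one, and
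\[
A_kI_\mu=\Bigl(\sum_j\mu_j^{2k+1}\Bigr)I_\mu .
\]
In particular $A_k$ is self-adjoint, $A_k1=n1$, and $A_0=n$.

Write $\chi_\lambda$ for the Schur function of $\lambda$, and put
$v(\lambda)=(\lambda_j+n-j)_{j=1}^n$. For $v\in\Z^n$, define $[v]$ to
be alternating in the entries of $v$, zero if an entry is negative,
and equal to $\chi_\lambda$ if $v=v(\lambda)$. The following facts are
standard; see \cite[Chapter~I]{Macdonald} and \cite{Goulden}.
\begin{enumerate}
\item[(a)] The $\chi_\lambda$ with $|\lambda|=n$ are an orthonormal
basis of $Z$. We have $\chi_\lambda\cdot\chi_\nu=0$ for
$\lambda\neq\nu$, and $1=\sum_\lambda\frac{\dim\lambda}{n!}\chi_\lambda$.
\item[(b)] Multiplication by $D$ in $Z$ is the cut-and-join operator
$J+C$. We have $D\cdot\chi_\lambda=c_\lambda\chi_\lambda$, where
$c_\lambda-\frac12\sum_jv_j(\lambda)^2$ depends only on $n$.
\item[(c)] (Murnaghan-Nakayama rule) Let $e_1,\dotsc,e_n$ be the
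standard basis of $\Z^n$. If $v$ has no negative entry, then
$\alpha_{\mp m}[v]=\sum_j[v\pm me_j]$, provided that $[v]$ and the
result have degree at most $n$.
\end{enumerate}

\subsection{The exchange identity}

\begin{lemma}\label{lem: exchange}
For $k\geq1$ and distinct partitions $\lambda,\nu$ of $n$,
\[
(c_\nu-c_\lambda)^{2k}\,(A_{-k}\chi_\lambda,\chi_\nu)
=-(A_k\chi_\lambda,\chi_\nu).
\]
\end{lemma}

\textsc{Proof:}
Let $v=v(\lambda)$. By (c), $\alpha_{-m}\alpha_m$ lowers one entry of
$v$ by $m$ and then raises one entry by $m$. If the two entries are
the same we get a multiple of $\chi_\lambda$, which is orthogonal to
$\chi_\nu$. Hence
\[
(A_{\pm k}\chi_\lambda,\chi_\nu)
=\sum_{j<l}\ \sum_{m\in\Z\setminus\{0\}}m^{\pm2k}\,w_{jl}(m),
\qquad w_{jl}(m)=([v+me_j-me_l],\chi_\nu).
\]
Fix $j<l$, write $w=w_{jl}$, and put $m'=v_l-v_j-m$. Replacing $m$ by
$m'$ interchanges the entries $v_j+m$ and $v_l-m$, so $w(m')=-w(m)$.
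Suppose that $w(m)\neq0$. Then $m$ and $m'$ are nonzero because
$w(0)=0$, and (b) gives
\[
c_\nu-c_\lambda
=\tfrac12\bigl((v_j+m)^2+(v_l-m)^2-v_j^2-v_l^2\bigr)=-mm'.
\]
Summing over such $m$, we find
\[
(c_\nu-c_\lambda)^{2k}\sum m^{-2k}w(m)=\sum (m')^{2k}w(m)
=-\sum m^{2k}w(m).
\]
Now sum over $j<l$. \qed

\section{Quantum cohomology of the symmetric product}\label{sec: sym}

In this section we compute the operator $M$ of quantum multiplication
by $D$, defined by $(M\gamma,\delta)=\cor{\gamma,\delta,D}^{\X}$.

\subsection{Reduction to the Chern character}
The $T$-fixed twisted stable maps to $\X$ are the maps to $BS_n$. The
stack $\M_{0,r}(BS_n)$ is smooth and proper of dimension $r-3$, and
the forgetful map
\[
\rho:\M_{0,r}(BS_n)\to\M_{0,r}
\]
is flat with finite fibers \cite{ACV}. Each point determines an
admissible cover $\widetilde\Sigma\to\Sigma$ of degree $n$, possibly
disconnected. Over a smooth curve $\Sigma$, the points of the fiber
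are counted by the tuples $(\sigma_1,\dotsc,\sigma_r)$ of permutations
with product $1$, each with weight $1/n!$. For $\gamma_j\in Z$, the
class $\ev^*(\gamma_1,\dotsc,\gamma_r)=\prod\ev_j^*\gamma_j$ is a
locally constant function. Its value on a tuple is the product of the
coefficients of the $\sigma_j$ in the $\gamma_j$.

On a given component of this stack, let $h$ be the number of connected
components of $\widetilde\Sigma$. Let $\E$ be the Hodge bundle of
$\widetilde\Sigma$, with rank $g$ and Chern roots $x_1,\dotsc,x_g$.
The normal bundle of $BS_n$ in $\X$ is the permutation representation
tensored with $\C^2$, so the virtual normal bundle of the fixed locus
is $(H^0-H^1)(\widetilde\Sigma,\mathcal O)\otimes\C^2$. The bundle
$H^0$ has finite monodromy and $H^1=\E^\vee$. The invariants, which
are defined by localization \cite{GP}, are therefore
\begin{equation}\label{eqn: localization}
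\langle\gamma_1,\dotsc,\gamma_r\rangle^{\X}
=\int_{\M_{0,r}(BS_n)}\ev^*(\gamma_1,\dotsc,\gamma_r)\,
(t_1t_2)^{-h}\prod_{j=1}^g(t_1-x_j)(t_2-x_j).
\end{equation}

For $k\geq1$, define an operator $E_k$ on $Z$ by
\[
(E_k\gamma,\delta)=\int_{\M_{0,2k+2}(BS_n)}
\ev^*(\gamma,\delta,D^{\otimes 2k})\,\ch_{2k-1}(\E).
\]

\begin{lemma}\label{lem: linear}
The coefficient of $I_\nu$ in $MI_\mu$ is homogeneous of degree
$1+\ell(\nu)-\ell(\mu)$ in $t_1,t_2$. When $t_1t_2=1$, we have
\[
M=J+C+s\sum_{k\geq1}(-1)^ku^{2k-1}E_k .
\]
\end{lemma}

\textsc{Proof:}
A component contributing to
$\langle I_\mu,I_\nu,D^{\otimes (d+1)}\rangle^{\X}$ has dimension $d$.
Its contribution to \eqref{eqn: localization} is $(t_1t_2)^{-h}$ times
a homogeneous symmetric polynomial in $t_1,t_2$ of degree $2g-d$, and
by Riemann-Hurwitz
\[
2g-d=1+2h-\ell(\mu)-\ell(\nu).
\]
Dividing by $(I_\nu,I_\nu)$ gives the first claim. Every connected
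component of the cover meets every fiber, so $h\leq\ell(\mu)$ and
$h\leq\ell(\nu)$. Thus $2g-d\leq1$, and the polynomial is a constant
or a constant multiple of $s$.

When $t_1t_2=1$ we may therefore compute modulo $s^2$. Mumford's
relation $c(\E)c(\E^\vee)=1$ \cite{Mumford} is equivalent to
$\prod(1+x_j^2)=1$, so
\[
\prod_j(1-sx_j+x_j^2)\equiv1-s\sum_j\frac{x_j}{1+x_j^2}
=1+s\sum_{k\geq1}(-1)^k(2k-1)!\,\ch_{2k-1}(\E).
\]
The term $1$ contributes to $\cor{\gamma,\delta,D}^{\X}$ only for
$d=0$, where it gives $(D\cdot\gamma,\delta)=((J+C)\gamma,\delta)$.
The $k$th term contributes only for $d=2k-1$, and its factorial
cancels the one in $u^d/d!$. \qed

\subsection{Mumford's formula}
For a family of stable pointed curves, Mumford's formula
\cite{Mumford} (see \cite{Faber} for the pointed form) reads
\begin{equation}\label{eqn: Mumford}
\ch_{2k-1}(\E)=\frac{B_{2k}}{(2k)!}
\Bigl(\kappa_{2k-1}-\sum_{\text{markings}}\psi^{2k-1}
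+\sum_{\text{nodes}}\iota_*\sum_{a+b=2k-2}(-1)^a\psi_+^a\psi_-^b\Bigr).
\end{equation}
Here $B_{2k}$ is a Bernoulli number and $\kappa_{2k-1}$ is the
pushforward of $c_1(\omega_{\log})^{2k}$. For each node, $\iota$ is
the inclusion of the divisor cut out by its smoothing parameter, and
$\psi_\pm$ are the cotangent classes of its two branches. The formula
also holds for disconnected curves with unordered markings, since both
sides are additive and components and markings can be ordered after a
finite \'etale base change.

\begin{lemma}\label{lem: Ek}
For all $k\geq1$ we have
$E_k=\dfrac{B_{2k}}{(2k)!}\,(A_k-A_0)$.
\end{lemma}

\textsc{Proof:}
Let $r=2k+2$ and $\gamma_1,\dotsc,\gamma_r\in Z$. For
$S\subset\{1,\dotsc,r\}$, let $\gamma_S$ be the product in $Z$ of the
$\gamma_j$ with $j\in S$. We first show that
\begin{equation}\label{eqn: splittings}
\int_{\M_{0,r}(BS_n)}\ev^*(\gamma_1,\dotsc,\gamma_r)\ch_{2k-1}(\E)
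=\frac{B_{2k}}{(2k)!}\sum_{\{S,S^c\}}(-1)^{|S|}
(A_{-k}\gamma_S,\gamma_{S^c}),
\end{equation}
where the sum is over all unordered splittings of $\{1,\dotsc,r\}$,
including the trivial one.

Apply \eqref{eqn: Mumford} to $\widetilde\Sigma$, marked at all points
over the markings of $\Sigma$. Its sheaf $\omega_{\log}$ is pulled
back from $\Sigma$, so it is stable and its class $\kappa_{2k-1}$ is
$n\rho^*\kappa_{2k-1}$. At a marking or a node of ramification index
$m$, each cotangent class is $1/m$ times the one on $\Sigma$. At a
node the boundary divisor is also $1/m$ times the one for $\Sigma$,
since the smoothing parameter below is the $m$th power of the one
above. In both cases the term in \eqref{eqn: Mumford} is $m^{1-2k}$
times the pullback of the corresponding term for $\Sigma$. The sum of
these weights over a fiber of type $\mu$ is the eigenvalue of $A_{-k}$
on $I_\mu$.

Now push forward by $\rho$. On every $\M_{0,j}$ we have
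$\int\psi_1^{j-3}=\int\kappa_{j-3}=1$. The $\kappa$ term thus gives
$n(1,\gamma_1\dotsb\gamma_r)$, which is the summand $S=\emptyset$, and
the $\psi$ terms give the summands with $|S|=1$. Each remaining
splitting indexes a boundary divisor
$\M_{0,|S|+1}\times\M_{0,|S^c|+1}$. There only $a=|S|-2$ contributes,
with integral $(-1)^{|S|}$. Since $\rho$ is flat, its weighted degree
over this divisor can be counted on a nearby smooth curve. If we list
the markings in $S$ first, the type of the node is that of
$\prod_{j\in S}\sigma_j$, so the count is
$(A_{-k}\gamma_S,\gamma_{S^c})$. This proves \eqref{eqn: splittings}.

Take the insertions $\chi_\lambda,\chi_\nu,D^{\otimes2k}$ with
$\lambda\neq\nu$. Since $\chi_\lambda\cdot\chi_\nu=0$, only splittings
that separate the first two markings survive. By the binomial theorem
and Lemma~\ref{lem: exchange}, the sum in \eqref{eqn: splittings} is
\begin{align*}
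\sum_{j=0}^{2k}(-1)^{j+1}\binom{2k}{j}c_\lambda^jc_\nu^{2k-j}
(A_{-k}\chi_\lambda,\chi_\nu)
&=-(c_\nu-c_\lambda)^{2k}(A_{-k}\chi_\lambda,\chi_\nu)\\
&=(A_k\chi_\lambda,\chi_\nu).
\end{align*}
So the two operators in the lemma differ by one that is diagonal in
the basis $\chi_\lambda$. Both operators kill $1$; for $E_k$ this
holds because $\E$ is pulled back under the map forgetting an
unramified marking. By (a), every coordinate of $1$ in this basis is
nonzero, so the difference vanishes. \qed

\medskip

We can now sum the series.

\begin{proposition}\label{prop: M}
Quantum multiplication by $D$ on $\X$ is $M=J+t_1t_2\,C+sF$, where
\[
F=\sum_{k\geq1}\frac{(-1)^kB_{2k}}{(2k)!}u^{2k-1}(A_k-A_0)
=\frac12\sum_{m>0}\Bigl(m\cot\frac{mu}{2}-\cot\frac u2\Bigr)
\alpha_{-m}\alpha_m .
\]
\end{proposition}

\textsc{Proof:}
The two expressions for $F$ are equal because
$\frac x2\cot\frac x2=\sum_{k\geq0}(-1)^kB_{2k}\frac{x^{2k}}{(2k)!}$.
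Lemmas~\ref{lem: linear} and~\ref{lem: Ek} give the formula for $M$
when $t_1t_2=1$. Corresponding matrix entries of its two sides are
homogeneous of the same degree, so it holds for all $t_1,t_2$. \qed

\begin{remark}
The integral quoted in \cite{BG} is now a consequence. For
$\gamma=\delta=I_{(n)}$ the covers defining $E_k$ are connected of
genus $k$, so $(2k-1)!\ch_{2k-1}(\E)=(-1)^{k-1}\lambda_k\lambda_{k-1}$.
Lemma~\ref{lem: Ek} then gives
$\int\lambda_k\lambda_{k-1}=|B_{2k}|(n^{2k}-1)/(2k)$, in agreement
with \cite{BP,BCT}.
\end{remark}

\section{Equivalence with the Hilbert scheme}

In this section we match $M$ with its counterpart on $Y$ and deduce
Theorem~\ref{thm: main}.

\subsection{The divisor operators}
Identify $N_\mu$ with $p_\mu/\fz(\mu)$. By \cite[Theorem~1]{OP},
quantum multiplication by $D_Y$ is
\[
M_Y=-J+t_1t_2\,C+\frac s2\sum_{m>0}
\Bigl(m\frac{(-q)^m+1}{(-q)^m-1}-\frac{(-q)+1}{(-q)-1}\Bigr)
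\alpha_{-m}\alpha_m .
\]
When $q=-e^{iu}$ the last term is $-isF$. The map $L$ commutes with
$F$, while $L^{-1}JL=iJ$ and $L^{-1}CL=-iC$. So
Proposition~\ref{prop: M} gives
\begin{equation}\label{eqn: match}
L^{-1}(iM_Y)L=M .
\end{equation}

\subsection{Reconstruction}
Let $K=\C(t_1,t_2)(q)$, with the derivation
$\partial=iq\,\frac{d}{dq}$. It embeds in $\C(t_1,t_2)((q))$ by
expansion at $q=0$. It also embeds in $\C(t_1,t_2)((u))$ by
$q=-e^{iu}$, and there $\partial=\frac{d}{du}$. By \eqref{eqn: match},
$M$ acts on the $K$-vector space $H$ with basis $I_\mu$.

\begin{lemma}\label{lem: cyclic}
The vectors $M^j1$, $j\geq0$, span $H$.
\end{lemma}

\textsc{Proof:}
This is \cite[Corollary~1]{OP}; we include the argument. At $t_2=0$
the matrix $M=J+t_1F$ is triangular. Since $B_{2k}\neq0$, its diagonal
entry at $\mu$ determines all the odd power sums of the parts of
$\mu$, and hence $\mu$. Thus $M$ has distinct eigenvalues, and its
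minimal polynomial has degree $\dim H$. As $M$ is a multiplication
operator in an associative algebra with unit $1$, a polynomial in $M$
that kills $1$ is the zero operator. \qed

\medskip

\textsc{Proof of Theorem~\ref{thm: main}:}
Pull the series of $Y$ back by $L$, and extend the series of both
theories $K$-multilinearly to $H$. The two theories have the same unit
and pairing, and by \eqref{eqn: match} the same operator $M$ of
multiplication by $D$. Both satisfy the following standard equations
(see \cite{AGV} for the orbifold, where (ii) holds by definition).
Here $\Gamma$ is a list of basis classes and $I^\mu$ is the basis dual
to $I_\mu$.
\begin{enumerate}
\item[(i)] $\cor{1,\Gamma}=0$ if $|\Gamma|\geq3$.
\item[(ii)] $\cor{D,\Gamma}=\partial\cor{\Gamma}$ if $|\Gamma|\geq3$.
\item[(iii)] $\sum_{\Gamma=\Gamma'\sqcup\Gamma''}\sum_\mu
\cor{a,b,\Gamma',I_\mu}\cor{I^\mu,c,e,\Gamma''}$ is symmetric in
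$a,b,c,e$.
\end{enumerate}

Say that an expression in the series \emph{matches} if its values in
the two theories come from the same element of $K$. We show by
induction on $r$ that all $r$-point series match. For $r=3$,
associativity gives $\cor{M^j1,b,c}=(M^jb,c)$, and
Lemma~\ref{lem: cyclic} applies.

Let $r\geq4$ and $|\Gamma|=r-3$. By (ii) and induction, every
$r$-point series with an insertion $D$ matches. Equate the sums (iii)
for the orders $(a,D,b,c)$ and $(a,b,D,c)$. With one exception on each
side, the summands are products of series that contain $D$ or have
fewer than $r$ insertions. The exceptions are $\Gamma'=\emptyset$ on
the left and $\Gamma''=\emptyset$ on the right. It follows that
\[
\cor{Ma,b,c,\Gamma}-\cor{a,b,Mc,\Gamma}
\]
matches for all $a,b,c\in H$. Starting from (i), induction on $j$
shows that $\cor{M^j1,b,c,\Gamma}$ matches for all $b$ and $c$. By
Lemma~\ref{lem: cyclic}, all $r$-point series match.

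This proves the rationality and the equality in the theorem. Finally,
$\cor{\gamma_1,\dotsc,\gamma_r}^{\X}$ is a power series in $u$ and
$q+1$ vanishes at $u=0$, so the rational function has no pole at
$q=-1$. \qed

\end{document}
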